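\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}

\title{Cancellation and weak cancellation without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study summable vector fields whose Fourier transforms take values in subspaces $\Omega(\zeta)$ that depend on the direction $\zeta$ in an arbitrary way. If the constraint is imposed almost everywhere, cancellation characterizes the Hardy--Littlewood--Sobolev inequality at $p=1$ for all orders, and weak cancellation characterizes the $L_\infty$ estimate for $L\log L$ symbols. This holds for every anisotropy. If the constraint is imposed everywhere, the absence of delta measures is a valid criterion for all $\Omega$ if and only if the exponents of the anisotropy are pairwise distinct. For the other anisotropies, including the isotropic one, we give a Dini condition that is sharp on the scale of powers of the logarithm.
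\end{abstract}

\section{Introduction}
Let $f$ be a summable function on the plane, and compare the estimates
\begin{equation}\label{Two}
\int_{\R^2}\frac{|\hat f(\xi)|\,d\xi}{|\xi_1|^3+|\xi_2|^{3/2}}\lesssim\|f\|_{L_1};\qquad
\int_{\R^2}\frac{|\hat f(\xi)|\,d\xi}{|\xi|^2}\lesssim\|f\|_{L_1}.
\end{equation}
We will see that the first holds whenever $\hat f$ vanishes on the curve $\{(t,t^2)\mid t>0\}$, while the second fails for functions with $\hat f$ vanishing on a line through the origin. In both cases the constraint is invariant under translations and under the dilations that preserve the estimate, and it depends on the frequency discontinuously. Our aim is to find out which rough constraints lead to limiting Sobolev inequalities. As usual, $\lesssim$ denotes an inequality up to a constant independent of the function.

Let $\Omega$ assign a linear subspace $\Omega(\zeta)\subset\Co^\ell$ to each $\zeta\in S^{d-1}$, and put
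\[
W_1^\Omega=\big\{f\in L_1(\R^d,\Co^\ell)\;\big|\;\hat f(t\zeta)\in\Omega(\zeta)\text{ for all }t>0,\ \zeta\in S^{d-1}\big\}.
\]
The function $\Omega$ is called canceling if $\bigcap_\zeta\Omega(\zeta)=\{0\}$. When $\Omega$ is the image of the symbol of an elliptic differential operator, Van Schaftingen \cite{VS}, following Bourgain and Brezis \cite{BB}, proved that cancellation characterizes the limiting Sobolev inequality. Rai\c t\u a \cite{Raita} found the weaker condition responsible for the $L_\infty$ estimate.

Stolyarov \cite{St20} extended the latter result to anisotropic Fourier multipliers, with $\Omega$ and the symbol H\"older continuous. He deduced that the Riesz potential $\I_{d/2}$ maps $W_1^\Omega$ to $L_2$ if $\Omega$ is H\"older continuous and canceling. For smooth $\Omega$, he then proved in \cite{St22} that
\[
\I_\alpha\colon W_1^\Omega\to \dot B^{0,1}_{p,1}\subset L_{p,1},\qquad \alpha\in(0,d),\quad p=\frac d{d-\alpha},
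\]
where $\dot B^{0,1}_{p,1}$ is the Besov--Lorentz space; see also \cite{HS} for solenoidal fields. The anisotropic version appeared in \cite{St26}. More generally, \cite{St22,St26} treat invariant spaces that are closed in $\mathcal S'$ and contain no delta measures $v\otimes\delta_0$, $v\neq0$. This does not cover rough constraints: for instance, the functions satisfying either of the constraints above are dense in $\mathcal S'$. A remark in \cite{St22} suggests that a stronger topology might admit less regular $\Omega$, but that the weak-$*$ topology of measures is too strong.

We make no assumption on $\Omega$, not even measurability or constant dimension. Let $\sigma$ be the surface measure on the sphere. Define $W_1^{\Omega,\sigma}\supset W_1^\Omega$ by imposing the constraint only for $\sigma$-almost all $\zeta$, and let $V^\sigma$ consist of the vectors that lie in $\Omega(\zeta)$ for $\sigma$-almost all $\zeta$. If $\Omega$ is continuous, then $W_1^{\Omega,\sigma}=W_1^\Omega$ and $V^\sigma=\bigcap_\zeta\Omega(\zeta)$.

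\begin{Th}\label{IntroHLS}
Let $\Omega$ be arbitrary and $\alpha\in(0,d)$. Then $\I_\alpha$ maps $W_1^{\Omega,\sigma}$ to $L_p$ continuously if and only if $V^\sigma=\{0\}$. In this case it also maps $W_1^{\Omega,\sigma}$ to $\dot B^{0,1}_{p,1}$.
\end{Th}

\begin{Th}\label{IntroWeak}
Let $\Omega$ be arbitrary and let $B\colon S^{d-1}\to(\Co^\ell)^*$ belong to $L\log L$. The Fourier multipliers with symbols $\one_{\{\eps\le|\xi|\le R\}}|\xi|^{-d}B(\xi/|\xi|)$ map $W_1^{\Omega,\sigma}$ to $L_\infty$ uniformly in $\eps$ and $R$ if and only if $\int B(\zeta)[v]\,d\sigma(\zeta)=0$ for all $v\in V^\sigma$.
\end{Th}

These theorems do not see constraints imposed on null sets. The statement one would like to have for $W_1^\Omega$ itself is that delta measures are the only obstruction:
\begin{equation}\label{Principle}
\parbox{0.82\textwidth}{\emph{if the weak-$*$ closure of $W_1^\Omega$ in the space of finite measures contains no delta measures, then $\I_\alpha$ maps $W_1^\Omega$ to $L_p$.}}
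\end{equation}
In the isotropic setting this is false, and the answer may even depend on $\alpha$. For $E\subset S^{d-1}$, let $W_E$ be the scalar space $W_1^\Omega$ with $\Omega=\{0\}$ on $E$ and $\Omega=\Co$ elsewhere.

\begin{Th}\label{IntroCounter}
Let $d\ge2$ and $\alpha_0\in(0,d]$. There is a closed set $E\subset S^{d-1}$ such that the weak-$*$ closure of $W_E$ contains no delta measures, and $\I_\alpha\colon W_E\to L_p$ is unbounded for $0<\alpha<\alpha_0$ and bounded for $\alpha_0<\alpha<d$.
\end{Th}

In the anisotropic setting the picture changes. We show in Section~\ref{S2} that \eqref{Principle} holds for all $\Omega$ exactly when the exponents of the anisotropy are pairwise distinct.

We comment on the proofs. Theorem~\ref{IntroWeak} follows the plan of \cite{St20}: the symbol is corrected so that it has mean zero. The correction may be rough, and we allow it to be a measure. The same construction gives a slowly decaying kernel that annihilates the space and equals the identity at the origin. Subtracting such kernels from cut-off functions is a familiar device, see \cite{BVS}. The main new step, Proposition~\ref{Core}, shows that logarithmic decay of the kernel is enough. From \cite{ASW,St22} we take the idea of charging cancellations in $f$ to the increments of the $L_1$ norms of its mollifications. The monotonicity formulas, compactness arguments and graphs of \cite{St22,St26} are replaced by one recursive inequality. The counterexamples use a fact from tomography: a regular polygon with alternating signs has many vanishing projections, see \cite{Gardner}.

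\section{Anisotropic homogeneity and non-concentrated measures}\label{S2}
Fix positive numbers $a_1,\dots,a_d$ with sum $d$, and let $b=\min a_j$. Put $\D_t\xi=(t^{a_1}\xi_1,\dots,t^{a_d}\xi_d)$ and define $\eta$ by $\eta(\D_t\zeta)=t$ for $\zeta\in S^{d-1}$. The Riesz potential $\I_\alpha$ is the multiplier with the symbol $\eta^{-\alpha}$. Throughout,
\[
\alpha\in(0,d],\qquad \gamma=\alpha/d,\qquad p=1/(1-\gamma),\qquad q\in[1,\infty).
\]
Let $K(t,g)=\sup_{|F|\le t}\int_F|g|$. This quantity is subadditive in $g$, and $K(t,\varphi*g)\le\|\varphi\|_{L_1}K(t,g)$. For $\alpha<d$, the Lorentz norm is given by
\[
\|g\|_{L_{p,q}}\asymp\|t^{-\gamma}K(t,g)\|_{L_q(dt/t)}.
\]
For $\alpha=d$ we read $L_{p,1}$ as $L_\infty$, whose norm is $\sup_t t^{-1}K(t,g)$. Given $\lambda>1$, choose $\hat\varphi\in C_0^\infty(\R^d\setminus\{0\})$ so that the functions $\hat\varphi_k=\hat\varphi\circ\D_{\lambda^{-k}}$ sum to one off the origin. Set
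\[
\|g\|_{\dot B^{0,q}_{p,1}}=\Big(\sum_{k\in\mathbb Z}\|\varphi_k*g\|^q_{L_{p,1}}\Big)^{1/q}.
\]
The larger space $\dot B^{0,q}_p$ has $L_p$ in place of $L_{p,1}$. Different choices of $\lambda$ and $\varphi$ give equivalent norms. These norms of $\I_\alpha f$ make sense for $\alpha=d$ as well.

From now on, $W_1^\Omega$ and $W_E$ are defined with $\D_t\zeta$ in place of $t\zeta$. For a finite nonnegative Borel measure $\nu$ on the sphere, put
\begin{align*}
W_1^{\Omega,\nu}&=\big\{f\in L_1(\R^d,\Co^\ell)\;\big|\;\text{for $\nu$-a.e. }\zeta,\ \hat f(\D_t\zeta)\in\Omega(\zeta)\text{ for all }t>0\big\},\\
V^\nu&=\big\{v\in\Co^\ell\;\big|\;v\in\Omega(\zeta)\text{ for $\nu$-a.e. }\zeta\big\}.
\end{align*}
Then $W_1^\Omega\subset W_1^{\Omega,\nu}$ for every $\nu$. What matters about $\nu$ is how it concentrates near dilation invariant hyperplanes. Let $\Theta$ be the set of unit vectors whose nonzero coordinates all have the same exponent $a_j$. Define
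\[
h_\nu(t)=\sup_{\theta\in\Theta}\nu\big\{|\scal\theta\zeta|\le t\big\},\qquad
\Lambda(\nu)=\sup_{\theta\in\Theta}\int\log\frac e{|\scal\theta\zeta|}\,d\nu(\zeta).
\]

\begin{Th}\label{HLS}
Let $\Omega$ be arbitrary, and assume
\begin{equation}\label{Dini}
\int_0^1h_\nu(t)^{q\alpha/d}\,\frac{dt}t<\infty.
\end{equation}
Then $\I_\alpha$ maps $W_1^{\Omega,\nu}$ to $\dot B^{0,q}_{p,1}$ continuously if and only if $V^\nu=\{0\}$. If $\alpha<d$, the same is true with the target $L_{p,q}$.
\end{Th}

Since $h_\sigma(t)\lesssim t$, this implies Theorem~\ref{IntroHLS} for every anisotropy. Next, for a $(\Co^\ell)^*$-valued measure $\beta$ on the sphere, let
\begin{equation}\label{Kernel}
\B_{\eps,R}f=k_{\eps,R}*f,\qquad
k_{\eps,R}(x)=\int_{S^{d-1}}\int_\eps^Re^{2\pi i\scal x{\D_t\zeta}}\,\frac{dt}t\,d\beta(\zeta).
\end{equation}
If $d\beta=B(\zeta)\big(\sum a_j\zeta_j^2\big)d\sigma$, this is the multiplier with the symbol $\one_{\{\eps\le\eta\le R\}}\eta^{-d}B(\D_{1/\eta}\xi)$ studied in \cite{St20}.

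\begin{Th}\label{Weak}
Let $\Omega$ be arbitrary, and let $\Lambda(\nu)$ and $\Lambda(|\beta|)$ be finite. The operators $\B_{\eps,R}\colon W_1^{\Omega,\nu}\to L_\infty$ are uniformly bounded if and only if $\beta(S^{d-1})[v]=0$ for all $v\in V^\nu$.
\end{Th}

Young's inequality $st\le s\log(1+s)+e^t$, with $t=\frac12\log(e/|\scal\theta\zeta|)$, shows that $\Lambda(|B|\sigma)<\infty$ for $B\in L\log L$. So Theorem~\ref{IntroWeak} also follows for every anisotropy.

If the $a_j$ are pairwise distinct, $\Theta$ consists of the coordinate vectors and their opposites, and $\nu$ may have atoms. This gives a complete answer for constraints imposed everywhere.

\begin{Th}\label{Distinct}
Let the $a_j$ be pairwise distinct and let $\Omega$ be arbitrary. Let $V$ be the intersection of the spaces $\Omega(\zeta)$ over all $\zeta$ with $\zeta_1\cdots\zeta_d\ne0$. The following are equivalent:
\begin{enumerate}
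\item $V=\{0\}$;
\item the weak-$*$ closure of $W_1^\Omega$ contains no delta measures;
\item $\I_\alpha$ maps $W_1^\Omega$ to $L_p$ continuously for some $\alpha\in(0,d)$;
\item $\I_\alpha$ maps $W_1^\Omega$ to $\dot B^{0,1}_{p,1}$ continuously for all $\alpha\in(0,d]$.
\end{enumerate}
Moreover, if $\Lambda(|\beta|)<\infty$, then the operators $\B_{\eps,R}\colon W_1^\Omega\to L_\infty$ are uniformly bounded if and only if $\beta(S^{d-1})$ vanishes on $V$.
\end{Th}

If two exponents coincide, a quantitative assumption like \eqref{Dini} cannot be avoided.

\begin{Th}\label{Sharp}
Let $a_1=a_2$. Let $h\colon(0,1]\to(0,1]$ be nondecreasing, with $h(0+)=0$ and $h(t)\lesssim h(t^2)$. There exist a closed set $E\subset S^{d-1}$ and a probability measure $\nu$ on $E$ with $h_\nu\lesssim h$ that have the following properties. The weak-$*$ closure of $W_E$ contains no delta measures. For all $\alpha$ and $q$ such that
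\begin{equation}\label{Limsup}
\limsup_{t\to0}\,h(t)^{q\alpha/d}\log(1/t)=\infty,
\end{equation}
$\I_\alpha$ does not map $W_E$ continuously to $\dot B^{0,q}_p$, nor to $L_{p,q}$ if $\alpha<d$.
\end{Th}

For $h(t)=\log^{-s}(e/t)$, the inequalities on this space hold if $sq\alpha>d$, by Theorem~\ref{HLS}, and fail if $sq\alpha<d$. Taking $q=p$ and $s=(d-\alpha_0)/\alpha_0$ gives Theorem~\ref{IntroCounter} for $\alpha_0<d$. For $\alpha_0=d$ take $h(t)=1/\log\log(e^e/t)$. Thus, for each $\alpha\in(0,d)$, \emph{statement \eqref{Principle} holds for all $\Omega$ if and only if the $a_j$ are pairwise distinct.}

\begin{Rem}
We do not know what happens when both \eqref{Dini} and \eqref{Limsup} fail, for example when $sq\alpha=d$ above. For the $L_\infty$ estimate there is no such gap in the scalar planar case, see Proposition~\ref{Capacity}.
\end{Rem}

The positive results rest on two statements. The first is a version for measures of the classical fact that a homogeneous kernel with mean zero has a bounded Fourier transform, cf. \cite{CZ,SW}.

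\begin{Le}\label{Mikhlin}
If $\beta(S^{d-1})=0$, then $\|k_{\eps,R}\|_{L_\infty}\lesssim\Lambda(|\beta|)$ uniformly in $\eps$ and $R$.
\end{Le}

\begin{St}\label{Core}
Let $\phi\colon\R^d\to\Co^{\ell\times\ell}$ be continuous, with $\phi(0)=\Id$. Assume that $\omega(\rho)=\sup_{\eta(x)\ge\rho}|\phi(x)|$ satisfies $\int_1^\infty\omega(\rho)^{q\gamma}\,d\rho/\rho<\infty$. If $f\in L_1(\R^d,\Co^\ell)$ and $(\phi\circ\D_t)*f=0$ for all $t>0$, then
\[
\|\I_\alpha f\|_{\dot B^{0,q}_{p,1}}\lesssim\|f\|_{L_1},\qquad\text{and}\qquad\|\I_\alpha f\|_{L_{p,q}}\lesssim\|f\|_{L_1}\quad\text{if }\alpha<d.
\]
\end{St}

For an invariant space closed in $\mathcal S'$ and free of delta measures, the Hahn--Banach theorem gives such a $\phi$ in the Schwartz class. So the proposition also contains the embedding theorems of \cite{St22,St26}.

\section{Proofs}
We start with a standard oscillatory integral estimate.

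\begin{Le}\label{Osc}
For each $x\ne0$ there is $\theta\in\Theta$ such that, for all $\zeta\in S^{d-1}$, all $T\ge1/\eta(x)$, and all intervals $J\subset[T,2T]$,
\[
\Big|\int_Je^{2\pi i\scal x{\D_t\zeta}}\,\frac{dt}t\Big|\lesssim\big(1+(T\eta(x))^b\,|\scal\theta\zeta|\big)^{-1/d}.
\]
\end{Le}
\begin{proof}
Let $b_1,\dots,b_m$ be the distinct values among the $a_j$. Write $x=\D_{\eta(x)}y$, $|y|=1$, and split $y=\sum y^{(i)}$ according to these values. Let $\theta$ be the longest of the $y^{(i)}$, normalized. After the substitution $t=Te^u$, the phase is $\Phi(u)=\sum c_ie^{b_iu}$, where $c_i=(T\eta(x))^{b_i}\scal{y^{(i)}}\zeta$. Hence $|c|\gtrsim(T\eta(x))^b|\scal\theta\zeta|$.

On $[0,\log2]$, the derivatives of $\Phi$ up to order $m+1$ are $O(|c|)$. By the invertibility of the Vandermonde matrix, $\sum_{k=1}^m|\Phi^{(k)}|\gtrsim|c|$. So this interval splits into boundedly many intervals, on each of which $|\Phi^{(k)}|\gtrsim|c|$ for one $k\le m$. The integral over any subinterval of such an interval is $O(|c|^{-1/k})$. This follows from van der Corput's lemma \cite[Ch.~VIII]{Stein93} if $k\ge2$, and from integration by parts if $k=1$. The integral is also $O(1)$, and $k\le d$.
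\end{proof}

\begin{proof}[Proof of Lemma~\ref{Mikhlin}]
Clearly $k_{\eps,R}(0)=0$. For $x\ne0$, we may subtract $\one_{\{t\le1/\eta(x)\}}$ from the exponential in \eqref{Kernel}, since $\beta$ has mean zero. For $t\le1/\eta(x)$ the difference is $O((t\eta(x))^b)$, which contributes $O(1)$ to the inner integral. By Lemma~\ref{Osc}, the remaining values of $t$ contribute at most a constant times
\[
\sum_{j\ge0}\big(1+2^{jb}|\scal\theta\zeta|\big)^{-1/d}\lesssim\log\frac e{|\scal\theta\zeta|}.
\]
Integrate this against $|\beta|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Core}]
Put $r=q\gamma$ and fix $\lambda$ with $\lambda^b\ge6$ and $\lambda^d\ge2^{1+3/(2r)}$. Let $Q_j=\D_{\lambda^{-j}}[-1,1]^d$. Writing $cQ_j$ for the usual homothetic image, we have $Q_{j+1}\subset\frac16Q_j$.

We first regularize the decay of $\phi$. For $s\ge2$, let $\omega_s$ be the supremum of $|\phi|$ outside $\frac45Q_{-2^{s-2}}$. By Cauchy condensation, $\sum2^s\omega_s^r<\infty$. Define $\eps_s>0$ by
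\[
\eps_s^r=2^{-s}\sum_{i\ge2}2^{-|s-i|/2}\big(2^i\omega_i^r+2^{-i}\big).
\]
Then
\begin{equation}\label{Reg}
\eps_s\ge\omega_s,\qquad\sum_s2^s\eps_s^r<\infty,\qquad2^{-3/(2r)}\le\eps_{s+1}/\eps_s\le2^{-1/(2r)}.
\end{equation}

\emph{Step 1: local masses.} Let $\varrho_j=|Q_j|^{-1}\one_{Q_j}$, and let $P_j=\varrho_j*\varrho_{j+1}*\cdots$. This is a probability density supported in $\frac65Q_j$ and bounded by $|Q_j|^{-1}$. Put
\[
f_j=P_j*f,\qquad m_j=\|f_j\|_{L_1},\qquad\Delta_j=m_{j+1}-m_j,\qquad K_j(n)=K(n|Q_j|,f_j),\quad n>0.
\]
Since $f_j=\varrho_j*f_{j+1}$, we have $\Delta_j\ge0$ and $\sum\Delta_j\le\|f\|_{L_1}$. Also,
\begin{equation}\label{Apriori}
K_j(n)\le\min(1,n)\|f\|_{L_1}.
\end{equation}

Fix $k$. For $j\le k$, let $\psi_j=|Q_j|\,\varrho_j*\dots*\varrho_k$. Then
\[
\one_{\frac45Q_j}\le\psi_j\le\one_{\frac65Q_j},\qquad\int\psi_j=|Q_j|,\qquad\psi_j*f_{k+1}=|Q_j|f_j.
\]
Define the local mass and the local cancellation by
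\[
M_j=\psi_j*|f_{k+1}|,\qquad N_j=M_j-|Q_j||f_j|\ge0.
\]
If $x-x'\in\frac35Q_{j-1}$, then $\psi_j(x-\cdot)\le\psi_{j-1}(x'-\cdot)$. By the triangle inequality, the expression $\int w|g|-|\int wg|$ is nondecreasing in the weight $w\ge0$. Therefore
\begin{equation}\label{Monotone}
M_j(x)\le M_{j-1}(x'),\qquad N_j(x)\le N_{j-1}(x'),\qquad x-x'\in\tfrac35Q_{j-1}.
\end{equation}
Integrating the definition of $N_j$, and averaging the second inequality over $x'$, we get
\begin{equation}\label{Nbounds}
\|N_j\|_{L_1}=|Q_j|(m_{k+1}-m_j),\qquad\|N_j\|_{L_\infty}\le2^d(m_{k+1}-m_{j-1}).
\end{equation}
Consequently,
\begin{equation}\label{MtoK}
|Q_j|^{-1}K(n|Q_j|,M_j)\le K_j(n)+2^d\min(1,n)(m_{k+1}-m_{j-1}).
\end{equation}

\emph{Step 2: averaging over scales.} Let $S$ be a large integer. Since $(\phi\circ\D_{\lambda^j})*f_{k+1}=0$,
\[
2^{-S}\sum_{k-2^S<j\le k}|Q_j||f_j|\le\Xi*|f_{k+1}|,\qquad
\Xi(y)=2^{-S}\sum_{k-2^S<j\le k}\big|\psi_j(y)\Id-\phi(\D_{\lambda^j}y)\big|.
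\]
The $j$th summand in $\Xi$ is at most $H(\D_{\lambda^j}y)$, where $H=|\Id-\phi|$ on $\frac45Q_0$ and $H=|\phi|+\one_{\frac65Q_0}$ elsewhere. The function $H$ is bounded and tends to zero at the origin and at infinity. So for each $\delta>0$, the number of $j$ with $H(\D_{\lambda^j}y)>\delta$ is bounded uniformly in $y$. Hence $\Xi\le\delta_S$, where $\delta_S$ does not depend on $k$ and $\delta_S\to0$ as $S\to\infty$.

If $s\ge S+2$ and $y\notin\frac45Q_{k+1-2^{s-1}}$, then $\D_{\lambda^j}y\notin\frac45Q_{-2^{s-2}}$ for all $j$ in the sum. In this case $\psi_j(y)=0$, and so $\Xi(y)\le\eps_s$. Put $c_{S+1}=\max(\delta_S,\eps_{S+1})$ and $c_s=\eps_s$ for $s\ge S+2$. Considering the least $s>S$ with $y\in\frac45Q_{k+1-2^s}$, we see that $\Xi\le\sum_{s>S}c_s\psi_{k+1-2^s}$.

By \eqref{Monotone}, $M_k$ does not exceed the average of the functions $M_j=N_j+|Q_j||f_j|$ over $k-2^S<j\le k$. Thus $M_k\le N_{k+1-2^S}+\sum_{s>S}c_sM_{k+1-2^s}$, and therefore
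\begin{equation}\label{Pointwise}
M_k\le N_{k+1-2^S}+\sum_{s>S}\min\big(M_k,\,c_sM_{k+1-2^s}\big).
\end{equation}

\emph{Step 3: the recursive inequality.} We claim that for $j\le k$, $c>0$, and $|F|\le n|Q_k|$,
\begin{equation}\label{Spread}
|Q_k|^{-1}\int_F\min(M_k,cM_j)\le5^d\,|Q_{j-1}|^{-1}K(cn|Q_{j-1}|,M_{j-1}).
\end{equation}
Tile $\R^d$ by translates $\Pi$ of $\frac15Q_{j-1}$, and let $\mu_\Pi=\inf_\Pi M_{j-1}$. By \eqref{Monotone}, $M_j\le\mu_\Pi$ on $\Pi$. Moreover, $\Pi+\frac65Q_k\subset x'+\frac35Q_{j-1}$ for every $x'\in\Pi$, so
\[
|Q_k|^{-1}\int_\Pi M_k\le\int_{\Pi+\frac65Q_k}|f_{k+1}|\le\mu_\Pi.
\]
Hence the left side of \eqref{Spread} is at most $\sum\mu_\Pi\theta_\Pi$, where $\theta_\Pi=\min(1,c|F\cap\Pi|/|Q_k|)$. In each $\Pi$ choose a subset of measure $\theta_\Pi|\Pi|$. The union $F'$ of these subsets has measure at most $cn|Q_{j-1}|$, and $\sum\mu_\Pi\theta_\Pi\le5^d|Q_{j-1}|^{-1}\int_{F'}M_{j-1}$. This proves \eqref{Spread}.

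Now $|f_k|\le M_k/|Q_k|$. Integrate \eqref{Pointwise} over $F$ and apply \eqref{Nbounds}, \eqref{Spread}, and \eqref{MtoK}. We obtain, for all $k$ and $n$,
\begin{equation}\label{Recursion}
K_k(n)\le5^d\sum_{s>S}K_{k-2^s}(c_sn)+C_S\sum_{s>S}\min(1,\eps_sn)\sum_{u=0}^{2^s+1}\Delta_{k-u}.
\end{equation}
The contribution of $N_{k+1-2^S}$ has been included in the term $s=S+1$ of the second sum.

\emph{Step 4: solving the recursion.} Let $G(t)=\min(t,t^{\gamma/2})$. Then $G(t)\ge\min(1,t)$, $G(ct)\le c^{\gamma/2}G(t)$ for $c\le1$, and $G(ct)\le cG(t)$ for $c\ge1$. For an integer $u\ge0$, let $s(u)$ be the least $s\ge S+2$ with $u\le2^s$, and put $w_u=\eps_{s(u)}$. By \eqref{Reg}, $\sum w_u^r<\infty$. We will prove that for sufficiently large $S$,
\begin{equation}\label{Master}
K_k(n)\lesssim\sum_{u\ge0}\Delta_{k-u}\,G(nw_u).
\end{equation}

If $s>S$ and $2^s+1\ge u$, then $s\ge s(u)-1$. Since $\eps_s$ decays geometrically, the coefficient of $\Delta_{k-u}$ in \eqref{Recursion} is at most $C_S'G(nw_u)$.

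Next, let $s>S$ and $2^s\le u$. The constants $C$ below do not depend on $S$. If $2^s\le u/2$ or $s=S+1$, then $s(u)\le s(u-2^s)+1$, and so $c_sw_{u-2^s}\le Cc_sw_u$. At most one other $s$ remains. For it, $s(u)\le s+1$ and $c_s=\eps_s\le Cw_u$, and so $c_sw_{u-2^s}\le C\eps_{S+2}w_u$. Therefore, with $\tau_S=C\sum_{s>S}c_s^{\gamma/2}$ and $S$ large,
\begin{equation}\label{Contract}
\sum_{s>S,\ 2^s\le u}G(c_snw_{u-2^s})\le\tau_SG(nw_u),\qquad\sum_{s>S}G(c_sn)\le\tau_SG(n).
\end{equation}
Since $\tau_S\to0$, we may fix $S$ with $5^d\tau_S\le\frac12$.

For $\kappa>0$, let $U_k(n)=\sum_u\Delta_{k-u}G(nw_u)+\kappa G(n)$. By \eqref{Contract}, $\sum_{s>S}U_{k-2^s}(c_sn)\le\tau_SU_k(n)$. The number $X=\sup_{k,n}K_k(n)/U_k(n)$ is finite by \eqref{Apriori}, and \eqref{Recursion} gives $X\le X/2+C_S'$. So $X\le2C'_S$, and \eqref{Master} follows as $\kappa\to0$.

\emph{Step 5: the norms.} Choose $k_0$ so that the smooth function $\hat P_{k_0}$ has no zeros on the support of $\hat\varphi$. Then $\varphi_{k-k_0}*\I_\alpha f$ is the convolution of $f_k$ with a function whose $L_1$ norm is $O(|Q_k|^\gamma)$. With $g(t)=t^{-\gamma}G(t)=\min(t^{1-\gamma},t^{-\gamma/2})$, inequality \eqref{Master} yields
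\begin{equation}\label{Pieces}
t^{-\gamma}K(t,\varphi_{k-k_0}*\I_\alpha f)\lesssim\sum_{u\ge0}\Delta_{k-u}\,w_u^\gamma\,g\big(tw_u/|Q_k|\big).
\end{equation}
The function $g$ is bounded, and $g\in L_1(dt/t)$ if $\gamma<1$. Hence
\[
\|\varphi_{k-k_0}*\I_\alpha f\|_{L_{p,1}}\lesssim\sum_u\Delta_{k-u}w_u^\gamma.
\]
The Besov--Lorentz estimate follows from Young's inequality, because $(w_u^\gamma)\in\ell_q$ and $\sum\Delta_i\le\|f\|_{L_1}$.

Let $\gamma<1$. The series $\sum_k\varphi_k*\I_\alpha f$ converges to $\I_\alpha f$ in $\mathcal S'$. Summing \eqref{Pieces} over $k$, we get
\[
t^{-\gamma}K(t,\I_\alpha f)\lesssim\sum_i\Delta_i\sum_{u\ge0}w_u^\gamma\,g(tz_{i,u}),\qquad z_{i,u}=w_u/|Q_{i+u}|.
\]
By the choice of $\lambda$, $z_{i,u+1}\ge2z_{i,u}$, so $\sum_ug(tz_{i,u})\lesssim1$. By H\"older's inequality, the $q$th power of the inner sum is at most a constant times $\sum_uw_u^rg(tz_{i,u})$. The integral of this against $dt/t$ is $O(1)$. Minkowski's inequality in $i$ finishes the proof.
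\end{proof}

All our lower bounds for $\I_\alpha$ come from the next observation. Fix a nonzero smooth function $\hat\varkappa\ge0$ supported in $[1,2]^d$, and put $\varkappa_j=2^{jd}\varkappa\circ\D_{2^j}$.

\begin{Le}\label{Lower}
Let $X=\dot B^{0,q}_p$, or let $X=L_{p,q}$ and $\alpha<d$. Uniformly in $n\ge1$ and $f\in L_1$,
\[
n^{-\gamma}\Big(\sum_jK(n2^{-jd},\varkappa_j*f)^q\Big)^{1/q}\lesssim\|\I_\alpha f\|_X.
\]
\end{Le}
\begin{proof}
Let $\tilde\varkappa$ have the Fourier transform $\eta^\alpha\hat\varkappa$, and let $t_j=n2^{-jd}$. Then
\[
n^{-\gamma}K(t_j,\varkappa_j*f)=t_j^{-\gamma}K(t_j,\tilde\varkappa_j*\I_\alpha f).
\]
The right side is at most $\|\tilde\varkappa_j*\I_\alpha f\|_{L_p}$, which settles the Besov case. For $\alpha<d$ it is also at most a constant times $t^{-\gamma}K(t,\I_\alpha f)$ for every $t\in[t_j,2t_j)$, and these intervals are disjoint.
\end{proof}

Fix an even function $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and define $g_L$ by
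\[
\hat g_L(\xi)=\prod_{j=1}^d\big(\chi(\xi_j/L)-\chi(L\xi_j)\big).
\]
These functions are bounded in $L_1$. Their Fourier transforms vanish on the coordinate hyperplanes and tend to $1$ boundedly off them as $L\to\infty$. In particular, $g_L\to\delta_0$ weak-$*$. Since $\varkappa_j*g_L=\varkappa_j$ for $\gtrsim\log L$ values of $j$, Lemma~\ref{Lower} gives
\begin{equation}\label{Blow}
\|\I_\alpha g_L\|_X\to\infty.
\end{equation}
If $\Lambda(|\beta|)<\infty$, then $|\beta|$ does not charge the coordinate hyperplanes, so
\begin{equation}\label{BlowWeak}
\lim_{L\to\infty}\B_{\eps,R}[vg_L](0)=\log(R/\eps)\,\beta(S^{d-1})[v],\qquad v\in\Co^\ell.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{HLS} and~\ref{Weak}]
Write $W=W_1^{\Omega,\nu}$. If $v\in V^\nu$, then $vg_L\in W$. So the ``only if'' parts follow from \eqref{Blow} and \eqref{BlowWeak}.

For the converse, we replace $\Omega$ by a measurable function. Let $\Omega_0(\zeta)=\{\hat f(\zeta)\mid f\in W\}$, and let $\pi(\zeta)$ be the orthogonal projection onto $\Omega_0(\zeta)^\perp$. By dilation invariance,
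\begin{equation}\label{Kill}
\pi(\zeta)\hat f(\D_t\zeta)=0,\qquad f\in W,\ \zeta\in S^{d-1},\ t>0.
\end{equation}
Take a dense sequence $f^{(n)}$ in the unit ball of $W$. The vectors $v_n(\zeta)=\widehat{f^{(n)}}(\zeta)$ span $\Omega_0(\zeta)$, so $\Omega_0\subset\Omega$ outside a $\nu$-null set. Also, $\pi=\lim_{k\to\infty}\big(\Id+k\sum_n2^{-n}v_nv_n^*\big)^{-1}$ is a Borel function. Let $T=\int\pi\,d\nu$. Since $\scal{Tv}v=\int|\pi v|^2d\nu$, we have $\ker T\subset V^\nu$.

Suppose that $\beta(S^{d-1})$ vanishes on $V^\nu$. Then $\beta(S^{d-1})=cT$ for some $c\in(\Co^\ell)^*$. The measure $\tilde\beta=\beta-c\pi\nu$ has mean zero, and $\Lambda(|\tilde\beta|)<\infty$. By \eqref{Kill}, $\beta$ and $\tilde\beta$ define the same operators on $W$. Lemma~\ref{Mikhlin} now proves Theorem~\ref{Weak}.

Suppose that $V^\nu=\{0\}$. Then $T$ is invertible, and we set
\[
\phi(x)=\frac{T^{-1}}{\log2}\int_{S^{d-1}}\int_1^2e^{2\pi i\scal x{\D_t\zeta}}\,\frac{dt}t\,\pi(\zeta)\,d\nu(\zeta).
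\]
This function is continuous and $\phi(0)=\Id$. By \eqref{Kill}, $(\phi\circ\D_t)*f=0$ for $f\in W$ and $t>0$. Let $\rho=\eta(x)\ge1$. Applying Lemma~\ref{Osc} and splitting the sphere at $|\scal\theta\zeta|=\rho^{-b/2}$, we get
\begin{equation}\label{Decay}
|\phi(x)|\lesssim h_\nu(\rho^{-b/2})+\rho^{-b/(2d)}.
\end{equation}
So \eqref{Dini} allows us to apply Proposition~\ref{Core}, which proves Theorem~\ref{HLS}.
\end{proof}

\begin{Rem}\label{NoDelta}
If $V^\nu=\{0\}$ and $h_\nu(0+)=0$, then $\phi$ vanishes at infinity by \eqref{Decay}. The equation $(\phi*\mu)(0)=0$ is then weak-$*$ closed. Hence the weak-$*$ closure of $W_1^{\Omega,\nu}$ contains no delta measures.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{Distinct}]
Choose finitely many points $\zeta$ off the coordinate hyperplanes for which the intersection of the $\Omega(\zeta)$ is already $V$. Let $\nu$ be the counting measure on them. Then $V^\nu=V$, $\Lambda(\nu)<\infty$, and $h_\nu(t)=0$ for small $t$. By Theorem~\ref{HLS} and Remark~\ref{NoDelta}, the first assertion implies the other three. Theorem~\ref{Weak} gives the sufficiency in the last statement. Conversely, $vg_L\in W_1^\Omega$ for $v\in V$. The remaining implications follow from $g_L\to\delta_0$, \eqref{Blow}, and \eqref{BlowWeak}.
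\end{proof}

\section{Examples}
\paragraph{Regular polygons and the proof of Theorem~\ref{Sharp}.}
Write $\xi=(\xi',\xi'')\in\R^2\times\R^{d-2}$ and $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$. The assumption $h(t)\lesssim h(t^2)$ implies
\begin{equation}\label{Gauge}
h(t)\gtrsim\log^{-C}(e/t),\qquad s\,h(t)\lesssim h(st),\qquad s,t\in(0,1].
\end{equation}
The first bound follows by iteration. For the second, use $h(st)\ge h(\min(s,t)^2)$. The exponents $r=q\gamma$ that satisfy \eqref{Limsup} form an interval starting at zero. Choose $r_k$ in this interval so that each of its elements is at most $r_k$ for large $k$.

\emph{The set.} We use a Cantor set of Jarn\'ik type. Let $Z_n=\{\pi(2l+1)/(2n)\mid0\le l<n\}$. Generation $k$ consists of $m_k$ disjoint intervals of length $2\eps_k$. Generation $0$ is $[0,1]$. Given generation $k$, take a very small $\eps_{k+1}$ and put
\[
n_{k+1}=\Big\lceil\frac{2\pi}{m_k\eps_kh(\eps_{k+1})}\Big\rceil.
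\]
In the middle half of each interval of generation $k$, select $\lfloor\eps_kn_{k+1}/\pi\rfloor$ points of $Z_{n_{k+1}}$. They are the centers of the intervals of generation $k+1$. By \eqref{Gauge} and the choice of $r_{k+1}$, we may take $\eps_{k+1}$ so that these intervals are disjoint, lie inside their parents, and satisfy
\begin{equation}\label{Choice}
m_{k+1}\ge\frac{m_k\eps_kn_{k+1}}{2\pi}\ge\frac1{h(\eps_{k+1})},\qquad
n_{k+1}\le\eps_{k+1}^{-1/8},\qquad n_{k+1}^{-r_{k+1}}\log\frac1{\eps_{k+1}}\ge k.
\end{equation}
Let $E_0$ be the resulting Cantor set, and let $\nu_0$ give mass $1/m_k$ to each interval of generation $k$. By \eqref{Choice} and \eqref{Gauge}, the $\nu_0$-measure of an interval of length $t\in[\eps_{k+1},\eps_k]$ is at most a constant times
\[
\frac{1+tn_{k+1}}{m_{k+1}}\lesssim h(\eps_{k+1})+\frac t{\eps_k}h(\eps_k)\lesssim h(t).
\]

Project the points $\xi=(e(\vartheta),y)$, where $\vartheta\in E_0$ and $y\in[0,1]^{d-2}$, to the sphere along the orbits of $\D_t$. Let $E$ be their image, and let $\nu$ be the image of $\nu_0\otimes dy$. If $\theta\in\Theta$ and $\zeta$ is the projection of $\xi$, then $|\scal\theta\zeta|\asymp|\scal\theta\xi|$. Let $t$ be small. If $|\theta''|\ge\sqrt t$, integration in $y$ shows that $\nu\{|\scal\theta\zeta|\le t\}\lesssim\sqrt t$. Otherwise the inequality $|\scal\theta\zeta|\le t$ confines $\vartheta$ to at most two intervals of length $O(\sqrt t)$. Hence $h_\nu\lesssim h$. By Remark~\ref{NoDelta}, the weak-$*$ closure of $W_E$ contains no delta measures.

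\emph{The functions.} Let $k$ be large. Put $n=n_k$, $\eps=\eps_k$, $L=\eps^{-1/2}$, and $\delta=2\eps^{1/2}$. On $\R^2$, consider
\[
\mu=\frac1{2n}\sum_{i=0}^{2n-1}(-1)^i\delta_{e(\pi i/n)}.
\]
For $\vartheta\in Z_n$, let $\tau_\vartheta$ be the measure on the line $\R e(\vartheta)^\perp$ with $\hat\tau_\vartheta(\xi')=\chi(\scal{\xi'}{e(\vartheta)^\perp}/\delta)$. Its density on this line is $s\mapsto\delta\check\chi(\delta s)$. The reflection in $\R e(\vartheta)$ changes the sign of $\mu$, and it moves each vertex by at most $2$ in the direction $e(\vartheta)^\perp$. Pairing each vertex with its reflection, we get $\|\mu*\tau_\vartheta\|\lesssim\delta$. Define $g$ by
\[
\hat g(\xi')=\big(\chi(|\xi'|/L)-\chi(|\xi'|)\big)\,\hat\mu(\xi')\Big(1-\sum_{\vartheta\in Z_n}\hat\tau_\vartheta(\xi')\Big).
\]
Then $\|g\|_{L_1}\lesssim1+n\delta\lesssim1$.

The first factor vanishes unless $1\le|\xi'|\le2L$. If such a $\xi'$ has its argument in $E_0$, this argument is within $\eps$ of some $\vartheta\in Z_n$, and so $\hat\tau_\vartheta(\xi')=1$. For the other $\tilde\vartheta\in Z_n$ we have $|\scal{\xi'}{e(\tilde\vartheta)^\perp}|\ge1/n>2\delta$, and so $\hat\tau_{\tilde\vartheta}(\xi')=0$. Thus $\hat g$ vanishes on all rays with argument in $E_0$.

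Let $f(x)=g(x')\Gamma(x'')$, where $\|\Gamma\|_{L_1}\lesssim1$ and $\hat\Gamma=1$ on a sufficiently large ball (for $d=2$, take $f=g$). Since $a_1=a_2$, the dilations preserve the argument of $\xi'$. Hence $f\in W_E$, and $\|f\|_{L_1}\lesssim1$.

\emph{The lower bound.} Let $C_0$ be a large constant and let $C_0n\le2^{ja_1}\le L/3$. By \eqref{Choice}, there are $\gtrsim\log(1/\eps)$ such $j$. For each of them, $\varkappa_j*f$ differs from $\varkappa_j*(\mu\otimes\delta_0)$ by $O(n\delta)=o(1)$ in $L_1$.

Fix a ball $O$ centered at the origin, with $|O|\le\frac12$, on which $|\varkappa|\ge\varkappa(0)/2>0$. Let $F$ be the union of the translates of $\D_{2^{-j}}O$ to the $2n$ vertices, so that $|F|\le n2^{-jd}$. On each translate, its own vertex contributes at least $2^{jd}\varkappa(0)/(4n)$ to $|\varkappa_j*(\mu\otimes\delta_0)|$. The $i$th neighbors of a vertex lie at distance at least $2i/n$ from it. So, by the decay of $\varkappa$, the other vertices contribute $O\big(2^{jd}n^{-1}\sum_i(C_0i)^{-2}\big)$. For large $C_0$ we obtain $\int_F|\varkappa_j*f|\gtrsim1$. By Lemma~\ref{Lower} and \eqref{Choice},
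\[
\|\I_\alpha f\|_X^q\gtrsim n_k^{-q\gamma}\log(1/\eps_k)\to\infty
\]
whenever \eqref{Limsup} holds. Theorem~\ref{Sharp} is proved.\qed

\paragraph{Logarithmic capacity.}
The next statement shows that the assumption $\Lambda(\nu)<\infty$ in Theorem~\ref{Weak} identifies exactly the right sets in the plane.

\begin{St}\label{Capacity}
Let $d=2$ and $a=(1,1)$. Let $E\subset S^1$ be closed, and let $\beta=B\sigma$ with $B\in L\log L$ and $\int B\,d\sigma\ne0$. The operators $\B_{\eps,R}\colon W_E\to L_\infty$ are uniformly bounded if and only if $E$ has positive logarithmic capacity.
\end{St}
\begin{proof}
We use Frostman's theorem, see \cite{Ransford}. It says that the potential $\int\log\frac1{|\zeta-z|}\,d\nu(z)$ of the equilibrium measure of a compact set of positive capacity is at most $\log(1/\mathrm{cap})$ everywhere. For a finite union of nondegenerate arcs, it equals this number on the set.

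If $E$ has positive capacity, its equilibrium measure has $\Lambda(\nu)<\infty$, because $2|\scal\theta\zeta|=|\zeta-\theta^\perp||\zeta+\theta^\perp|$. Also $V^\nu=\{0\}$, so Theorem~\ref{Weak} applies.

Let $E$ have capacity zero; we may assume it is nonempty. Small closed neighborhoods of $E\cup(-E)$ in the circle have arbitrarily small capacity. Mollifying their equilibrium measures, we find arbitrarily large $N$ and smooth even probability densities $\rho$ on the circle whose potentials $u$ equal $N$ on $E$. Put $m=1-u/N$, so that $m=0$ on $E$. Since $B\in L\log L$, we have $\int Bm\,d\sigma=\int B\,d\sigma+O(1/N)$.

If $\rho=\sum\rho_ne^{in\vartheta}$, then $u=\sum_{n\ne0}\pi|n|^{-1}\rho_ne^{in\vartheta}$. Off the origin, the multiplier $e^{in\vartheta}$, $n\ne0$, has the kernel $i^{|n|}|n|(2\pi)^{-1}e^{in\vartheta}|x|^{-2}$, see \cite[Ch.~III]{Stein70}. Only even $n$ occur, so the kernel of $m(\xi/|\xi|)$ off the origin is
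\[
k(x)=-\frac1{2N}\Big(\rho\big(\vartheta+\tfrac\pi2\big)-\frac1{2\pi}\Big)|x|^{-2},\qquad x=|x|e(\vartheta).
\]
The inverse Fourier transform of $m(\xi/|\xi|)\chi(|\xi|)$ is bounded and equals $k(x)+O(|x|^{-3})$ at infinity. Define $f\in W_E$ by $\hat f(\xi)=m(\xi/|\xi|)(\chi(|\xi|/R)-\chi(|\xi|))$. Splitting the plane at $|x|=1/R$ and $|x|=1$, we get
\[
\|f\|_{L_1}\le N^{-1}\log R+C_\rho,\qquad\text{while}\qquad\B_{1,2R}f(0)=\log R\int Bm\,d\sigma.
\]
Let $R\to\infty$ and then $N\to\infty$.
\end{proof}

\paragraph{Fourier--Hardy inequalities.}
Whenever $\I_{d/2}$ maps our space to $\dot B^{0,1}_2$, the Cauchy--Schwarz inequality on dyadic shells gives
\[
\int_{\R^d}\frac{|\hat f(\xi)|}{\eta(\xi)^d}\,d\xi\lesssim\|f\|_{L_1}.
\]
For gradients this is the inequality of Bourgain and Pe\l czy\'nski--Wojciechowski, see \cite{PW}. By Theorem~\ref{HLS}, it holds on $W_1^{\Omega,\sigma}$ for every $\Omega$ with $V^\sigma=\{0\}$. In that case the $L_\infty$ estimate is therefore valid for all measurable symbols bounded by $\eta^{-d}$, homogeneous or not.

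For $a=(\frac23,\frac43)$, the curve $\{(t,t^2)\mid t>0\}$ is a single orbit off the axes, and $\eta^2\asymp|\xi_1|^3+|\xi_2|^{3/2}$. So Theorem~\ref{Distinct} gives the first estimate in \eqref{Two}. The functions $g_L$, suitably rotated, disprove the second.

\end{document}
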